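\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
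\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\nn}[1]{[\![#1]\!]}

\title[From weak to infinite coupling]{The K\"ahler--Yang--Mills equations\\ from weak to infinite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any polystable bundle over a polarised manifold of dimension $n\geq2$, once tensored with a suitable stable bundle, admits solutions of the coupled K\"ahler--Yang--Mills equations for all coupling constants in a prescribed interval $[\alpha_*,\infty]$, $\alpha_*>0$. One stable bundle serves for the whole interval, and its rank depends only on $n$. If the polarisation contains a metric of constant scalar curvature, the interval can be taken to be $[0,\infty]$. At infinite coupling we obtain Hermitian--Yang--Mills connections whose curvature has constant norm. We also give a compact K\"ahler manifold on which no bundle admits a solution with finite positive coupling.
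\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the existence problem for the coupled K\"ahler--Yang--Mills equations of \'Alvarez-C\'onsul, Garcia-Fernandez and Garc\'ia-Prada~\cite{AGG} when the coupling constant is large or infinite.

Let $E$ be a holomorphic vector bundle over a compact connected complex manifold $X$ of dimension $n$. A K\"ahler form $\omega$ and a Hermitian metric $H$ on $E$ solve the equations with coupling constant $\alpha\in\RR$ if
\begin{equation}\label{eq:KYM}
\left.\begin{array}{l}
i\Lambda_\omega F_H=z\Id\\
S_\omega-\alpha|F_H|^2_\omega=c
\end{array}\right\}
\end{equation}
for some real numbers $z$ and $c$. Here $S_\omega$ is the scalar curvature and $F_H$ the Chern curvature. Up to a positive factor, $\alpha$ is the ratio $\alpha_1/\alpha_0$ of~\cite{AGG}. We also allow $\alpha=\infty$, that is, $\alpha_0=0$. The second equation then says that $|F_H|_\omega$ is constant.

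The basic existence theorem~\cite[Theorem~4.18]{AGG} starts from a constant scalar curvature K\"ahler (cscK) metric with no Hamiltonian Killing fields and a Hermitian--Yang--Mills (HYM) metric on $E$. It gives solutions for $|\alpha|\ll1$. We prove that the hypotheses on the metric and the upper bound on $\alpha$ can all be removed on a polarised manifold of dimension $n\geq2$, if $E$ is twisted by an auxiliary bundle. Some change of $E$ is unavoidable, because of the obstructions in~\cite[\S3]{AGG}.

More precisely, let $\omega$ be any K\"ahler form in a real ample class, let $E$ be polystable, and let $\delta,\alpha_*>0$. Our main result, Theorem~\ref{thm:main}, provides a stable bundle $W$, \emph{whose rank depends only on $n$ and $\delta$}, such that \eqref{eq:KYM} has a solution on $E\otimes W$ for \emph{every} $\alpha\in[\alpha_*,\infty]$. The K\"ahler forms of these solutions lie in $[\omega]$, within uniform distance $\delta$ of $\omega$. If $\omega$ is cscK, with or without Killing fields, there are solutions for every $\alpha\in[0,\infty]$ and also for small negative $\alpha$.

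The bundle $W$ is a tensor product of pull-backs of $\End_0T\PP^n$ by finite maps $X\to\PP^n$ of high degree. In \S\ref{sec:maps} we construct maps that vary on a small length scale $\lambda^{-1}$ and that, on this scale, are translates of each other. The starting point is the quantitative transversality of Donaldson~\cite{Do} and Auroux~\cite{Au}. We reprove the case we need, in order to have constants depending only on $n$. Rescaled limits of such maps were considered by Mohsen~\cite{Mo}.

In \S\ref{sec:HYM} we obtain uniform estimates for the HYM metrics of the pull-backs. For this we run the argument of Uhlenbeck and Yau~\cite{UY} on $\CC^n$, where a Liouville theorem takes the place of slope stability.

The central step is in \S\ref{sec:linear}. At infinite coupling the scalar curvature no longer smooths out the oscillations of $|F_H|^2$, so these must be controlled pointwise. We average over the translates, and prove that the averaged linearization is uniformly invertible at all frequencies. The proof is by compactness, in the manner of Avellaneda and Lin~\cite{AL}, and uses the positivity found in~\cite[\S4]{AGG}. In \S\ref{sec:existence} we solve the equations in three consecutive ranges of $\alpha$. That a large positive twisting term can remove the obstructions to the cscK equation is known from work of Hashimoto~\cite{Ha}. Finally, \S\ref{sec:examples} shows that the theorem fails on general K\"ahler manifolds and that $\alpha_*$ cannot be omitted.

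Earlier existence results include deformations of known solutions~\cite{GT}, explicit solutions on ruled manifolds without cscK metrics~\cite{KT}, and solutions obtained from gravitating vortices (see~\cite{AGGPY}). For $\alpha=\infty$, the examples in~\cite[\S5]{AGG} come from homogeneous or projectively flat bundles. Pingali and Yao~\cite{PY} have recently proved uniqueness for simple bundles when $X$ has discrete automorphism group, and Futaki and Shi~\cite{FS} have computed asymptotic slopes of the $\alpha$-K-energy. We do not obtain a criterion for solvability on a given bundle, and our bound on the rank is not effective.

\section{Maps to projective space with bounded geometry}\label{sec:maps}

From now until the end of \S\ref{sec:existence}, $n\geq2$ and $\omega$ is a K\"ahler form on $X$ whose class lies in the real span of the N\'eron--Severi group. We also fix a bundle $E$ that is polystable with respect to $[\omega]$.

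\subsection{Conventions}

We write $dd^c=i\partial\dbar$, $\Delta=\Lambda_\omega dd^c$, $S_\omega=\Lambda_\omega\Ric\omega$, $\omega_\phi=\omega+dd^c\phi$ and $\omega^{[j]}=\omega^j/j!$. Forms of top degree are identified with functions by means of $\omega^{[n]}$. For a Hermitian holomorphic bundle put $R=iF_H$, $e=|R|^2$ and $\Theta=-\tr R\wedge R$, so that
\[
\Theta\wedge\omega^{[n-2]}=(e-|\Lambda R|^2)\,\omega^{[n]}.
\]
For a \emph{scale} $\lambda\geq1$, let $X_\lambda=(X,\lambda^2\omega)$ and
\[
\|T\|_{j,\lambda}=\sum_{l\leq j}\lambda^{-l}|\nabla^lT|_\infty+\lambda^{-j-1/2}[\nabla^jT]_{1/2}.
\]
The norms on the right are those of $\omega$, and the H\"older seminorm is taken over distances at most $\lambda^{-1}$.

Unless we say otherwise, $C$ denotes a positive constant depending only on $n$. \emph{Every estimate is asserted only when the scale exceeds a threshold, which may depend on all the other data.} The constants implicit in $O(\cdot)$ and $o(1)$ may depend on these data, but not on the scale. So when we argue by contradiction with a sequence of manifolds, we may take the scales so large that the pointed manifolds $X_\lambda$ converge smoothly to flat space $(\CC^n,\omega_0)$.

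\subsection{Regular maps and their translates}

By the hypothesis on $[\omega]$, for each $\lambda$ there is a Hermitian holomorphic line bundle $L$ with curvature form $\lambda^2\chi/n$, where $\chi$ is harmonic and
\[
\chi=\omega+O(\lambda^{-2})\quad\text{in }C^\infty.
\]
Fix a finite map $f\colon\PP^n\to\PP^n$, given by forms of degree $n$, that sends some line isomorphically onto a rational normal curve. General extensions of a basis of the forms of degree $n$ on the line will do. The map $f$ and the elements $g_\tau$ below are needed only in \S\ref{sub:tensor}.

\begin{definition}
A holomorphic map $\pi\colon X\to\PP^n$ is \emph{regular} if
\[
|d\pi|\leq K\lambda,\qquad \pi^*\omega_{FS}=\lambda^2\chi+dd^cu,\qquad |u|\leq K,
\]
where $K=K(n)$ is fixed by the next proposition. We denote by $\cR$ the set of holomorphic maps $p\colon\CC^n\to\PP^n$ with $|dp|\leq K$ and $p^*\omega_{FS}=\omega_0+dd^cu$, $|u|\leq K$.
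\end{definition}

The set $\cR$ is invariant under translations and compact in $C^\infty_{\rm loc}$. It contains all rescaled limits of regular maps.

Let $M=M(n)$ be such that every compact Riemannian $2n$-manifold embeds isometrically in $\RR^M$, by Nash's theorem. For a positive integer $k$ put
\[
T_k=k^{-1}\mathbb Z^M\cap[-k,k]^M,\qquad N=\#T_k .
\]

\begin{proposition}\label{prop:maps}
For each $k$ and all large $\lambda$ there are finite maps $\pi'_\tau\colon X\to\PP^n$, $\tau\in T_k$, with the following properties. Let $g_\tau\in\mathrm{PGL}(n+1,\CC)$ be within distance $\lambda^{-1}$ of the identity, and put $\pi_\tau=f\circ g_\tau\circ\pi'_\tau$.
\begin{enumerate}
\item Each $\pi_\tau$ is regular.
\item Let $\lambda\to\infty$, with arbitrary base points in $X_\lambda$. Along a subsequence, $\pi_\tau$ converges to $p(\cdot+A\tau)$ for all $\tau\in T_k$. Here $p\in\cR$, and $A\colon\RR^M\to\CC^n$ is a linear map of norm at most $C$, with a right inverse of norm at most $C$.
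\end{enumerate}
\end{proposition}

\begin{proof}
We work on $X_{\lambda/\sqrt n}$. For $\lambda$ large, volumes of balls grow more slowly than any prescribed exponential, by Bishop's inequality. The Bochner--Kodaira formula gives $\Box\geq1/2$ on $L$-valued $(0,1)$-forms. If $\eta$ is such a form and $\dbar\eta=0$, then $v=\dbar^*\Box^{-1}\eta$ solves $\dbar v=\eta$, and
\begin{equation}\label{eq:dbar}
|v(x)|\leq C\sup_y e^{-\beta d(x,y)}|\eta(y)|
\end{equation}
for some $\beta=\beta(n)>0$. To see this, put $D=\dbar+\dbar^*$, $g=\Box^{-1}\eta$ and $\psi=-2\beta d(x,\cdot)$. Then
\[
\|D(e^\psi g)\|_{L^2}^2\leq|\langle e^\psi\eta,e^\psi g\rangle|+C\beta^2\|e^\psi g\|_{L^2}^2 .
\]
For small $\beta$ this gives $\|e^\psi v\|_{L^2}\leq C\|e^\psi\eta\|_{L^2}$, and \eqref{eq:dbar} follows from local estimates.

Near any point $x$ there is a holomorphic frame of $L$ with almost Gaussian norm. Cut it off at a large fixed radius and correct it using \eqref{eq:dbar}. This gives a holomorphic section $s_x$ with $|s_x|\geq C^{-1}$ on $B(x,1)$ and $|s_x|\leq Ce^{-\beta d(x,\cdot)}$.

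Let $x$ range over a maximal $1$-separated set. Put $s=\sum w_xs_x$, with the $w_x$ independent and uniformly distributed in the unit ball of $\CC^{n+1}$. The sum $s$ and its partial sums are bounded in $C^1$. Given a small $\vartheta>0$, let $s^x$ be the sum over the points within distance $C\log\vartheta^{-1}$ of $x$, so that $|s-s^x|\leq\vartheta$ on $B(x,1)$.

Consider the event that $\inf_{B(x,1)}|s^x|\leq2\vartheta$. It forces $|s^x|\leq C\vartheta$ at one of the at most $C\vartheta^{-2n}$ points of a $\vartheta$-net. Conditioning on all coefficients but $w_x$, we see that it has probability at most $C\vartheta^{-2n}\vartheta^{2n+2}=C\vartheta^2$. It is mutually independent of all but $C(\log\vartheta^{-1})^{2n}$ of the other such events. The product of these two bounds tends to zero with $\vartheta$. So for some $\vartheta=\vartheta(n)$ all the events can be avoided, by the Lov\'asz local lemma~\cite[Ch.~5]{AS}. Hence we can choose $s$ with $C^{-1}\leq|s|\leq C$.

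Fix an isometric embedding $\iota\colon(X,\omega)\to\RR^M$. Let $\Phi_\tau$ be the time-one Hamiltonian flow of $\lambda\langle\tau,\iota\rangle$ for the curvature form of $L$. On the rescaled manifold this function has Hessian $O(\lambda^{-1})$. Hence, around any sequence of base points, $\Phi_\tau$ subconverges in $C^1_{\rm loc}$ to the translation by $A\tau$, with $A$ as in~(2).

The flow lifts to $L$, preserving the metric and the connection. Thus $|\Phi_\tau^*s|=|s|\circ\Phi_\tau$ and $\dbar\Phi_\tau^*s=o(1)$ uniformly. By \eqref{eq:dbar} there is a holomorphic $s_\tau=\Phi_\tau^*s+o(1)$. The map $\pi'_\tau=[s_\tau]$ is finite, as $L$ is ample, and (2) holds. Part (1) follows from the Cauchy estimates and the identity $\pi_\tau'^*\omega_{FS}=\lambda^2\chi/n+dd^c\log|s_\tau|^2$, since $f^*\omega_{FS}-n\omega_{FS}$ is $dd^c$ of a fixed function.
\end{proof}

\section{Hermitian--Yang--Mills metrics on the pull-backs}\label{sec:HYM}

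Here we estimate the HYM metrics on the pull-backs of
\[
V=\End_0T\PP^n,\qquad r=\rk V=n^2-1,
\]
by regular maps, and then define $W$. The subscript $0$ denotes trace-free endomorphisms.

\subsection{Uniform stability}

Let $U$ be $V$ or one of the irreducible homogeneous summands of $\End_0V$. It is associated with a non-trivial irreducible representation of $\mathrm{PU}(n)$. The Fubini--Study metric induces a metric on $U$ with
\[
\tr R=0,\qquad R\wedge\omega_{FS}^{n-1}=0,\qquad\Theta=c_U\,\omega_{FS}^2,\quad c_U>0.
\]
At each point the curvature spans the image of $\mathfrak{su}(n)$. So $U$ has no proper parallel subbundle over any open set.

Let $p$ be a regular map or an element of $\cR$. Write $\sigma$, $H_0$ and $R_0$ for the pull-backs of $\omega_{FS}$, of the metric on $U$ and of its curvature. Consider a saturated subsheaf of $p^*U$ of rank strictly between $0$ and $\rk U$. Off a set of codimension two, let $\Pi$ be the orthogonal projection onto it and $\rho$ the trace of the curvature of the quotient metric. Then $\rho$ is a closed, locally integrable form. The Gauss--Codazzi equation gives
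\begin{equation}\label{eq:GC}
\rho+C\sigma\geq0,\qquad\rho\wedge\sigma^{n-1}\geq0,\qquad
\Lambda\rho=\tr((1-\Pi)\Lambda R_0)+|\dbar\Pi|^2 .
\end{equation}

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item If $\pi$ is regular, then $\pi^*U$ is stable with respect to $[\omega]$.
\item If $p\in\cR$ and $\rho$ is as above, then no $w\in L^1_{\rm loc}(\CC^n)$ that is bounded above satisfies $\Delta w\geq\Lambda\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $X_\lambda$ or $\CC^n$. Let $\theta_\ell(x)=\theta(|x|^2/\ell^2)$, where $\theta$ is a non-increasing cut-off function equal to $1$ on $[0,1]$. On $\CC^n$, integration by parts gives $|\int\theta_\ell(\sigma^n-\omega_0^n)|\leq C\ell^{2n-2}$, and the same holds on $X_\lambda$ with $\lambda^2\chi$ in place of $\omega_0$. So there is $\ell_0=\ell_0(n)$ such that every ball of radius $\ell_0$ contains a point where the Jacobian of the map is at least $C^{-1}$. A small neighbourhood of this point is mapped biholomorphically onto a ball of fixed radius in $\PP^n$.

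On this neighbourhood, $\int\rho\wedge\sigma^{n-1}$ is a fixed multiple of the Dirichlet energy of $\Pi$, regarded as a section of $\End U$ over the ball in $\PP^n$. This energy is bounded away from zero, since otherwise Rellich's lemma would produce a proper parallel projection. Therefore
\begin{equation}\label{eq:gap}
\int_{B}\rho\wedge\sigma^{n-1}\geq C^{-1}\quad\text{for every ball $B$ of radius $\ell_0+1$.}
\end{equation}

For (1), suppose that the quotient has degree at most zero. Then the positive current $\rho+C\sigma$, and hence $\rho$, has mass at most $C\operatorname{Vol}X_\lambda$. So
\[
\int\rho\wedge\sigma^{n-1}=\int\rho\wedge(\lambda^2\chi)^{n-1}\leq o(1)\operatorname{Vol}X_\lambda,
\]
contrary to \eqref{eq:gap}.

For (2), suppose that $w$ exists, and allow implicit constants to depend on it. The mean $I(\ell)=-\ell^{-2n}\int w\,\theta'(|x|^2/\ell^2)$ is bounded above. Its derivative $I'(\ell)$ is a fixed positive multiple of $\ell^{1-2n}\int\theta_\ell\Delta w$. Since $\Delta w\geq-C$, we have $I(\ell)\geq-O(\ell^2)$. So each interval $[\ell,2\ell]$ contains a point where $I'\leq O(\ell)$. By \eqref{eq:GC}, $\rho$ has mass $O(\ell^{2n})$ in the ball of radius $\ell$.

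With $\Psi=\sum_j\sigma^j\wedge\omega_0^{n-2-j}$, we then have
\[
\int\theta_\ell\,\rho\wedge(\sigma^{n-1}-\omega_0^{n-1})=\int u\,\rho\wedge\Psi\wedge dd^c\theta_\ell=O(\ell^{2n-2}).
\]
Now \eqref{eq:gap} gives $I'(\ell)\geq C^{-1}\ell$ for large $\ell$, which is impossible.
\end{proof}

By the theorem of Donaldson and Uhlenbeck--Yau~\cite{UY}, for $\pi$ regular the bundle $\pi^*V$ has a unique metric $H=H_0h$ with $\Lambda_\omega R=0$ and $\det h=1$.

\begin{proposition}\label{prop:C0}
We have $C^{-1}\leq h\leq C$. The derivatives of $h$ on $X_\lambda$ are bounded in terms of $n$ and their order.
\end{proposition}

\begin{proof}
A HYM metric that is uniformly equivalent to a reference metric on a ball satisfies interior estimates of all orders (\cite[Proposition~1]{BS}, \cite[Theorem~C.1]{JW}). It is therefore enough to bound $h$ from above.

Suppose that there is no bound. Take a sequence of counterexamples, divide $h$ by the maximum of its largest eigenvalue, and centre $X_\lambda$ at a point where this maximum is attained. Now $h\leq1$ and $\det h\to0$, and the maps converge to some $p\in\cR$. For $0<s\leq1$ and $1\leq j\leq r$ we have the standard inequalities (cf.~\cite[\S4]{UY})
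\begin{gather}
s^{-1}\Delta\tr h^s\geq|h^{-s/2}\partial_{H_0}h^s|^2+\tr(h^s\Lambda R_0),\label{eq:UY}\\
\Delta\log\tr{\textstyle\bigwedge^j}h\geq-C.\notag
\end{gather}
The first shows that $h^s$ is bounded in $W^{1,2}_{\rm loc}$. So we may assume that $h\to h_\infty$ almost everywhere.

By the second, along a subsequence each $\log\tr\bigwedge^jh$ either converges in $L^1_{\rm loc}$ or tends to $-\infty$ locally uniformly. The first alternative holds for $j=1$ and the second for $j=r$. Hence $h_\infty$ has constant rank $j_0\in(0,r)$ almost everywhere, and $w=\log\tr\bigwedge^{j_0}h_\infty\leq0$ is locally integrable. Let $\Pi$ be the projection onto $\ker h_\infty$.

Pass to the limit in \eqref{eq:UY}, using $h^{-s/2}\geq1$, and then let $s\to0$. We have $h_\infty^s\to1-\Pi$ and $s^{-1}(\tr h_\infty^s-j_0)\to w$ in $L^1_{\rm loc}$. Thus $\Pi\in W^{1,2}_{\rm loc}$ and
\[
\Delta w\geq|\dbar\Pi|^2+\tr((1-\Pi)\Lambda R_0).
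\]
By \eqref{eq:UY} with $s=1$, $\partial_{H_0}h_\infty$ is $h_\infty^{1/2}$ times a form in $L^2_{\rm loc}$. Hence $\Pi\,\partial_{H_0}h_\infty=0$. Differentiating $\Pi h_\infty=0$ and taking adjoints gives $(1-\Pi)\dbar\Pi=0$. By the regularity theorem of~\cite[\S\S6--7]{UY}, which is local, such a $W^{1,2}$ projection is the projection onto a saturated coherent subsheaf. This contradicts Lemma~\ref{lem:stable}(2).
\end{proof}

Along a path of metrics with $H^{-1}\dot H=\xi$ one has $\dot\Theta=2dd^c\tr(\xi R)$. Also $\sigma^2=\lambda^4\chi^2+dd^c(u(\sigma+\lambda^2\chi))$. Proposition~\ref{prop:C0} therefore gives
\begin{equation}\label{eq:BC}
c_V^{-1}\lambda^{-4}\Theta=\chi^2+dd^cB,\qquad
\lambda^{-2}\|R\|_{0,\lambda}+\lambda^2\|B\|_{0,\lambda}\leq C .
\end{equation}

\subsection{Models on flat space}

A \emph{model} is a pair $m=(p,H)$, where $p\in\cR$ and $H=H_0h$ is a metric on $p^*V$ with $\Lambda R=0$ and $\det h=1$, satisfying the bounds of Proposition~\ref{prop:C0}. With the $C^\infty_{\rm loc}$ topology, the models form a compact metrizable space $\cM$, on which $\CC^n$ acts continuously by translations. As in \eqref{eq:BC}, every model satisfies
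\begin{equation}\label{eq:BCmodel}
c_V^{-1}\Theta=\omega_0^2+dd^cB,\qquad|B|\leq C .
\end{equation}
In unitary frames we write $R=iR_{a\bar b}\,dz^a\wedge d\bar z^b$ and $\Delta=\nabla_{\bar a}\nabla_a$, summing over repeated indices.

\begin{lemma}\label{lem:models}
Let $(p,H)$ be a model.
\begin{enumerate}
\item It has no proper parallel subbundle.
\item It is the only model with underlying map $p$.
\item In any linear unitary coordinates, $\sum_{a>1}|R_{1\bar a}|^2$ is not identically zero.
\item On bounded trace-free Hermitian endomorphisms, $|\xi|_\infty\leq C|\Delta\xi|_\infty$, and $\Delta\colon C^{2,1/2}\to C^{0,1/2}$ is invertible. The same holds on $X_\lambda$ for regular maps.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quotient by a parallel subbundle has $\Lambda R=0$ for the metric induced by $H$. Let $w$ be the logarithm of the ratio of the metrics induced by $H$ and $H_0$ on its determinant. Then $w$ is bounded and $\Delta w=\Lambda\rho$, contrary to Lemma~\ref{lem:stable}(2).

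(2) If $(p,Hg)$ is another model, then $\Delta\tr g=|g^{-1/2}\partial_Hg|^2$. In a limit of translates, $\tr g$ attains its original supremum. In this limit $g$ is parallel, by the strong maximum principle, and so $g=\Id$ by (1). Thus $\sup\tr g=r$ for the original $g$. Since $\det g=1$, we get $g=\Id$.

(3) Suppose that $R_{1\bar a}=0$ for all $a>1$. By the Bianchi identity, $\nabla_aR_{1\bar1}=\nabla_1R_{a\bar1}=0$ for $a>1$, and
\[
\nabla_1R_{1\bar1}=-\sum_{a>1}\nabla_1R_{a\bar a}=-\sum_{a>1}\nabla_aR_{1\bar a}=0.
\]
So $R_{1\bar1}$ is parallel, and it vanishes by (1). Then $\partial_{z^1}\lrcorner\,\Theta=0$. This contradicts \eqref{eq:BCmodel} after averaging against $\theta_\ell$ with $\ell$ large.

(4) We claim that $|\xi|_\infty\leq C|(\Delta-s)\xi|_\infty$ for $s\in[0,1]$. Otherwise a limit gives a model and a non-zero solution of $\Delta\xi=s\xi$ whose norm attains its maximum. By the maximum principle $\xi$ is parallel, contrary to (1). Invertibility is clear for $s>0$, and passes to $s=0$ by the claim and the Schauder estimates.
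\end{proof}

\subsection{Dependence on the K\"ahler form}

Consider the set of potentials
\[
\cU=\{\phi\in C^{2,1/2}(X)/\RR\;:\;\|dd^c\phi\|_{0,\lambda}<\delta_1,\ |d\phi|_\infty<\delta_E\}.
\]
Derivatives with respect to $\phi$ are measured using the norm $\|dd^c\dot\phi\|_{0,\lambda}$.

\begin{lemma}\label{lem:IFT}
There are $\delta_1=\delta_1(n)>0$ and $\delta_E=\delta_E(X,\omega,E)>0$ such that $E$, and $\pi^*V$ for $\pi$ regular, have HYM metrics of class $C^{2,1/2}$ with respect to $\omega_\phi$, depending smoothly on $\phi\in\cU$. For $\pi^*V$ they satisfy \eqref{eq:BC}, and for $E$ they satisfy $\|R\|_{0,\lambda}=O(\lambda^{1/2})$. The first two derivatives of $R$ and $B$ with respect to $\phi$ obey the same bounds.
\end{lemma}

\begin{proof}
For $\pi^*V$, apply the implicit function theorem on $X_\lambda$ to the equation $e^{\xi/2}(\Lambda_{\omega_\phi}R_{He^\xi})e^{-\xi/2}=0$, for trace-free Hermitian $\xi$. All bounds depend only on $n$, by Proposition~\ref{prop:C0} and Lemma~\ref{lem:models}(4). The formula for $\dot\Theta$ gives the bounds on $B$.

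For $E$, the point is that $\delta_1$ must not depend on $E$. We may assume that $E$ is stable. Let $H_E$ be its HYM metric for $\omega$, with curvature $R_E$, and put
\[
D_\phi h=i\dbar\partial_{H_E}h\wedge\omega_\phi^{[n-1]},\qquad
q_\phi=R_E\wedge\omega_\phi^{[n-1]}-z\,\omega_\phi^{[n]}.
\]
The HYM equation for $H_Eh$ reads
\begin{equation}\label{eq:E}
D_\phi h=i\dbar h\wedge h^{-1}\partial_{H_E}h\wedge\omega_\phi^{[n-1]}-hq_\phi .
\end{equation}
We first work modulo constant multiples of $\Id$. The quadratic form of $D_\phi$ is $\int|\partial_{H_E}h|^2_{\omega_\phi}\omega_\phi^{[n]}$, which is uniformly coercive on $W^{1,2}$. If $\delta_1$ is small in terms of the Calder\'on--Zygmund constant of $L^{4n}(\CC^n)$, it follows that $D_\phi\colon W^{2,4n}\to L^{4n}$ has an inverse of norm $O(1)$.

The form $q_\phi$ is bounded, and it is the covariant exterior derivative of a form of size $O(|d\phi|)$. Hence $h\mapsto D_\phi^{-1}(hq_\phi)$ has norm $O(1)$ from $C^1$ to $W^{2,4n}$, and norm $O(\delta_E)$ from $C^1$ to $W^{1,2}$. By interpolation it has small norm on $C^1$ when $\delta_E$ is small. So the contraction principle solves \eqref{eq:E} modulo $\Id$ in a small $C^1$ ball about $h=\Id$, with $\int\tr h$ fixed. The solution is Hermitian by uniqueness. Multiplying by $h^{-1}$ and integrating the trace shows that the multiple of $\Id$ is zero.

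The linearized equation is uniformly invertible for the same reasons. So $h$ and its first two derivatives in $\phi$ are bounded in $W^{2,4n}\subset C^{1,1/2}$. Finally apply the Schauder estimates on balls of radius $\lambda^{-1}$, after subtracting $1$-jets. This gives $\|\nabla^2h\|_{0,\lambda}=O(\lambda^{1/2})$, and likewise for the derivatives in $\phi$.
\end{proof}

\subsection{The auxiliary bundle}\label{sub:tensor}

\begin{lemma}\label{lem:tensor}
The elements $g_\tau$ of Proposition~\ref{prop:maps} can be chosen so that
\[
W=\bigotimes_{\tau\in T_k}\pi_\tau^*V
\]
is stable. It has rank $r^N$ and trivial determinant.
\end{lemma}

\begin{proof}
Tensor products of HYM bundles are polystable, so it suffices to make $W$ simple. We add one factor at a time. Suppose that the product $W'$ of the earlier factors is simple. We need $\operatorname{Hom}(G,\pi_\tau^*U)=0$ for each stable summand $G$ of $\End W'$ and each summand $U$ of $\End_0V$.

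By Lemma~\ref{lem:stable}(1), a non-zero homomorphism is an isomorphism. In that case the trace map exhibits $g_\tau^*f^*U$ as a direct summand of $(\pi'_\tau)_*G$. By the Krull--Schmidt theorem, $g_\tau^*f^*U$ then belongs to a finite list of bundles that does not depend on $g_\tau$.

Let $J$ be the Zariski closed set of lines on which $f^*U$ is non-trivial. It is a proper subset, because $T\PP^n$ restricts to $\mathcal O(n+1)^{\oplus n}$ on a rational normal curve. It is not empty, because a bundle that is trivial on all lines is trivial~\cite[Theorem~I.3.2.1]{OSS}, whereas $c_U>0$. The projective group acts transitively on lines. So for generic $g_\tau$ the set $g_\tau^{-1}J$ differs from the corresponding set of every bundle in the list.
\end{proof}

\section{The linearized equations}\label{sec:linear}

In this section we reduce \eqref{eq:KYM} on $E\otimes W$ to one equation for the K\"ahler potential, and invert its linearization.

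\subsection{The scalar equation}

For $\phi\in\cU$, let $e_\tau(\phi)$ and $e_E(\phi)$ be the functions $|R|^2_{\omega_\phi}$ for the metrics of Lemma~\ref{lem:IFT} on $\pi_\tau^*V$ and $E$. Put
\[
P_0(\phi)=\frac1{Nc_V\lambda^4}\sum_\tau e_\tau(\phi),\qquad
P(\phi)=P_0(\phi)+\frac{r\,e_E(\phi)}{Nc_V\lambda^4\rk E}.
\]
The curvatures of the $\pi_\tau^*V$ are trace-free. So the product HYM metric on $E\otimes W$ has $|R|^2=a_0\lambda^4P(\phi)$, where $a_0=Nc_Vr^{N-1}\rk E$. Let $\bar P$ and $\bar S$ be the averages of $P(\phi)$ and $S_{\omega_\phi}$ with respect to $\omega_\phi^{[n]}$, which are independent of $\phi$. Define
\[
\cP(\phi)=(P(\phi)-\bar P)\,\omega_\phi^{[n]},\qquad
\cS(\phi)=(S_{\omega_\phi}-\bar S)\,\omega_\phi^{[n]}.
\]
The coupled equations become
\begin{equation}\label{eq:scalar}
\cP(\phi)=\varepsilon\,\cS(\phi),\qquad\varepsilon=(\alpha a_0\lambda^4)^{-1}.
\end{equation}

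Put $\nu=2(n-1)$. Since $(dd^c\phi)^2=-dd^c(d\phi\wedge d^c\phi)$, we can write
\[
\omega^2\wedge\omega_\phi^{[n-2]}-n(n-1)\omega_\phi^{[n]}=-\nu\Delta\phi+dd^cQ(\phi),
\]
where $Q$ is $d\phi\wedge d^c\phi$ times a universal polynomial in $\omega$ and $dd^c\phi$. Using \eqref{eq:BC}, we obtain
\begin{equation}\label{eq:structure}
\begin{aligned}
\cP(\phi)&=-\nu\Delta\phi+dd^c\bigl(Q(\phi)+\cB(\phi)\bigr)+\cE(\phi),\\
\cS(\phi)&=-\Delta^2\phi+dd^cQ'(\phi)+\cE'(\phi),
\end{aligned}
\end{equation}
where
\begin{align*}
\cB&=N^{-1}\textstyle\sum_\tau B_\tau(\phi)\wedge\omega_\phi^{[n-2]},\\
\cE&=(\chi^2-\omega^2)\wedge\omega_\phi^{[n-2]}+\bigl(P-P_0+n(n-1)-\bar P\bigr)\omega_\phi^{[n]},\\
Q'&=(\Delta\phi)\,\omega^{[n-1]}-\log(\omega_\phi^n/\omega^n)\,\omega_\phi^{[n-1]},\\
\cE'&=\Ric\omega\wedge\omega_\phi^{[n-1]}-\bar S\,\omega_\phi^{[n]}.
\end{align*}
The form $Q'$ is a universal function of $dd^c\phi$ that vanishes to second order at $0$. The terms $\cE$ and $\cE'$ have integral zero. By Lemma~\ref{lem:IFT},
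\begin{equation}\label{eq:bounds}
\lambda^2\|\cB\|_{0,\lambda}+\|dd^c\cB\|_{0,\lambda}\leq C,\qquad\|\cE\|_{0,\lambda}=O(\lambda^{-2}),
\end{equation}
and the same holds for their first two derivatives in $\phi$. Here $C$ does not depend on $k$.

For a scale $\mu$, and a function $v$ of integral zero, put
\[
\|\phi\|_{(\mu)}=\mu\|d\phi\|_{1,\mu},\qquad\nn v_\mu=\|\Delta^{-1}v\|_{(\mu)}.
\]

\begin{lemma}\label{lem:Green}
We have $C^{-1}\|v\|_{0,\mu}\leq\nn v_\mu\leq O(\mu)\|v\|_{0,\mu}$. If $v=dd^cB$ for a continuous $(n-1,n-1)$-form $B$, then for each fixed $\ell\geq1$,
\[
\nn v_\mu\leq C\bigl(\ell\,\|v\|_{0,\mu}+\ell^{-1}\mu^2|B|_\infty\bigr).
\]
\end{lemma}

\begin{proof}
By the Schauder estimates, only $\mu|d\Delta^{-1}v|_\infty$ needs attention. The Green function satisfies $|\nabla^jG|\leq(C+O(d))d^{2-2n-j}$ for $1\leq j\leq3$, where $d$ is the distance. This gives the first assertion. For the second, split $\nabla_xG(x,y)$ with a cut-off at distance $\ell/\mu$. The near part contributes at most $C\ell\mu^{-1}|v|_\infty$ to $d\Delta^{-1}v$. In the far part we integrate by parts twice, and get at most $(C\mu/\ell+O(\log\mu))|B|_\infty$.
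\end{proof}

\subsection{Variation of the curvature density}

We need a local form of the computation in~\cite[Lemma~4.5 and Proposition~4.7]{AGG}. Vary the K\"ahler form of a HYM bundle in the direction $dd^c\phi$. The variations $\xi=H^{-1}\dot H$ and $\dot e(\phi)$ satisfy
\begin{equation}\label{eq:lin}
\Delta\xi=-\phi_{b\bar a}R_{a\bar b},\qquad
\dot e(\phi)=-2\tr\bigl(R_{b\bar a}(\nabla_{\bar b}\nabla_a\xi+\phi_{c\bar b}R_{a\bar c})\bigr).
\end{equation}
Put $Y_a=\nabla_a\xi+\phi_bR_{a\bar b}$. The Bianchi identity shows that $R$ is divergence free, and gives
\begin{equation}\label{eq:Y}
\nabla_{\bar a}Y_a=0,\qquad
\dot e(\phi)=-2\nabla_{\bar b}\tr(R_{b\bar a}Y_a)+\phi_c\,e_{\bar c}.
\end{equation}
These formulae extend linearly to complex $\phi$. For real $\phi$ they imply
\begin{equation}\label{eq:energy}
\phi\,\dot e(\phi)=2|Y|^2+\phi\,\phi_c\,e_{\bar c}-2\nabla_{\bar b}\tr(\phi R_{b\bar a}Y_a+\xi Y_b).
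\end{equation}

On a model $m$, Lemma~\ref{lem:models}(4) defines a bounded $\xi$, and hence $\dot e_m(\phi)$, whenever $dd^c\phi$ is bounded in $C^{0,1/2}(\CC^n)$. Suppose that the models converge, and that the forms $dd^c\phi$ converge locally uniformly with bounded $C^{0,1/2}$ norms. Then $\dot e_m(\phi)$ converges locally uniformly, by uniqueness of $\xi$. The same is true for limits from $X_\lambda$.

\subsection{Invariant measures on the space of models}

We shall use the following \emph{double limit}. First fix $k$ and let $\lambda\to\infty$, with arbitrary base points. By Proposition~\ref{prop:maps}(2) and Lemma~\ref{lem:models}(2), the $N$ bundles $\pi_\tau^*V$ subconverge to the translates of a single model by the vectors $A\tau$. Let $\fm_k$ be the average of the Dirac measures at these translates. Then let $k\to\infty$, allowing the manifold to depend on $k$.

A subsequence of the $\fm_k$ converges to a probability measure $\fm$ on $\cM$, and \emph{$\fm$ is invariant under translations}. Indeed, any $y\in\CC^n$ is within $C/k$ of some $A\tau_0$ with $\tau_0\in k^{-1}\mathbb Z^M$ and $|\tau_0|\leq C(|y|+1)$. The proportion of $T_k$ that lies outside $T_k+\tau_0$ tends to zero.

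\begin{lemma}\label{lem:average}
There are numbers $\eta_k\to0$, depending only on $n$, such that
\[
\|P_0(0)-n(n-1)\|_{0,\lambda}\leq\eta_k .
\]
For $k\geq k_0(n)$, the curvatures $R^\tau$ of the bundles $\pi_\tau^*V$ satisfy
\begin{equation}\label{eq:elliptic}
\frac1{N\lambda^4}\sum_\tau\sum_{a>1}|R^\tau_{1\bar a}|^2\geq C^{-1}
\end{equation}
at every point and in every unitary frame.
\end{lemma}

\begin{proof}
If either assertion fails, take a double limit at points where it fails. The function $\int e_m\,d\fm$ on $\CC^n$ is constant, by invariance. Its value is $c_Vn(n-1)$, by \eqref{eq:BCmodel}. Since the convergence is in $C^\infty_{\rm loc}$, the first assertion follows. Likewise $\int\sum_{a>1}|R_{1\bar a}|^2d\fm$ is constant, and it is positive by Lemma~\ref{lem:models}(3).
\end{proof}

\begin{proposition}\label{prop:Liouville}
Let $\fm$ be an invariant probability measure on $\cM$ and let $\kappa\geq0$. Suppose that $d\phi$ is bounded in $C^{1,1/2}(\CC^n)$ and that
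\[
\kappa\Delta^2\phi+c_V^{-1}\int\dot e_m(\phi)\,d\fm=0
\]
in the sense of distributions. Then $\phi$ is affine.
\end{proposition}

\begin{proof}
We first extract an exponential solution, as in Beurling's theorem~\cite{Be}. The space of complex solutions is invariant under translations, and so under convolution with Schwartz functions. Suppose that some first derivative $\psi$ of $\phi$ is not constant. As $\psi$ is bounded, the support of its Fourier transform contains a point $\zeta\neq0$.

Convolution gives non-zero bounded solutions $\psi_j$ with Fourier support in the ball of radius $1/j$ about $\zeta$. Normalize and translate them so that $|\psi_j|_\infty=1$ and $|\psi_j(0)|\geq1/2$. By Bernstein's inequality, their derivatives of each order are uniformly bounded, and the gradient of $e^{-i\zeta\cdot x}\psi_j$ tends to zero. Hence $e^{i\zeta\cdot x}$ is a solution.

We may therefore assume that $\phi=\cos(\zeta\cdot x)$. Multiply the equation by $\theta_\ell\phi$, integrate, and use \eqref{eq:energy}. The fourth-order term is non-negative. The term in $e_{\bar c}$ disappears, because $\int e_m\,d\fm$ is constant. Thus
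\[
\int_{\CC^n}\theta_\ell\int|Y|^2\,d\fm=O(\ell^{2n-1}).
\]
The inner integral is a continuous function on $\CC^n$, invariant under the translations that preserve $\phi$. So it vanishes, and $Y\equiv0$ on some model.

Choose unitary coordinates in which $\phi$ depends only on $z^1$. For $a>1$, the Bianchi identity gives
\[
0=\nabla_1Y_a-\nabla_aY_1=\phi_{11}R_{a\bar1}.
\]
As $\phi_{11}$ is non-zero on a dense set, this contradicts Lemma~\ref{lem:models}(3).
\end{proof}

\subsection{Uniform invertibility}

Fix $\kappa_0\geq1$, and suppose that $\varepsilon=\kappa\lambda^{-2}$ with $0\leq\kappa\leq\kappa_0$. Let $\dot\cB$ be the derivative of $\cB$ at $0$, and put
\[
\cA\phi=\varepsilon\Delta^2\phi-\nu\Delta\phi+dd^c\dot\cB(\phi),\qquad
\|\phi\|_*=\|\phi\|_{(\lambda)}+\kappa\lambda\|d\phi\|_{3,\lambda}.
\]
We regard $\cA$ as an operator from $C^{4,1/2}/\RR$ (from $C^{2,1/2}/\RR$ if $\kappa=0$) to the functions of class $C^{0,1/2}$ with integral zero.

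\begin{proposition}\label{prop:inverse}
If $k\geq k_1(n,\kappa_0)$, then $\cA$ is invertible for all $\kappa\in[0,\kappa_0]$, and $\|\phi\|_*\leq C\nn{\cA\phi}_\lambda$ with $C=C(n,\kappa_0)$.
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $\kappa_0$. By \eqref{eq:structure} and Lemma~\ref{lem:average},
\[
\cA\phi=\varepsilon\Delta^2\phi+\frac1{Nc_V\lambda^4}\sum_\tau\dot e_\tau(\phi)+\langle\gamma,dd^c\phi\rangle,\qquad\|\gamma\|_{0,\lambda}\leq C\eta_k+o(1),
\]
for a smooth form $\gamma$.

\emph{Step 1: a Schauder estimate.} Work on a ball of radius $2$ in $X_\lambda$, replacing $\phi$ by $\lambda^2\phi$. Subtract from $\phi$ its $1$-jet in holomorphic coordinates, which does not change $dd^c\phi$. Solve $\Delta w=\phi$ on the ball, with $\|w\|_{C^{3,1/2}}\leq C|\nabla^2\phi|_\infty$.

Let $\xi$ be as in \eqref{eq:lin} for one of the bundles. Then $|\xi|_\infty\leq C|\nabla^2\phi|_\infty$, by Lemma~\ref{lem:models}(4). The Laplacian of $\xi+w_{b\bar a}R_{a\bar b}$ involves at most three derivatives of $w$. So this endomorphism has $C^{2,1/2}$ norm at most $C|\nabla^2\phi|_\infty$ on the unit ball. Hence, up to an error of this size in $C^{0,1/2}$,
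\[
\dot e(\phi)=2\tr(R_{b\bar a}R_{c\bar d})\,w_{d\bar ca\bar b}-2\tr(R_{b\bar a}R_{a\bar c})(\Delta w)_{c\bar b}.
\]
The symbol of the right-hand side at $dz^1+d\bar z^1$ is $-2\sum_{a>1}|R_{1\bar a}|^2$. So, up to the same error, $\cA\phi=\kappa\Delta^3w+L_0w$, where $L_0$ is a differential operator of order four. By \eqref{eq:elliptic}, for large $k$ its symbol $-q(\zeta)$ satisfies $q(\zeta)\geq C^{-1}|\zeta|^4$.

The symbols of $\kappa\Delta^3$ and $L_0$ have the same sign. With coefficients frozen, the multipliers
\[
\frac{\zeta^I}{\kappa|\zeta|^6+q(\zeta)}\quad(|I|=4),\qquad
\frac{\kappa\,\zeta^I}{\kappa|\zeta|^6+q(\zeta)}\quad(|I|=6)
\]
satisfy Mikhlin's conditions uniformly in $\kappa$. They are therefore uniformly bounded for the H\"older seminorm. The usual freezing and interpolation argument gives the interior estimate for $\|w\|_{C^{4,1/2}}+\kappa\|w\|_{C^{6,1/2}}$, uniformly in $\kappa$. Returning to $X$, we obtain
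\[
\|\nabla^2\phi\|_{0,\lambda}+\kappa\|\nabla^2\phi\|_{2,\lambda}\leq C\bigl(\|\cA\phi\|_{0,\lambda}+|\nabla^2\phi|_\infty\bigr)+o(1)\|\phi\|_* .
\]
The last term accounts for the difference between coordinate and covariant Hessians.

The same calculation, done globally, shows that $\cA\Delta$ is a compact perturbation of a scalar elliptic operator with definite symbol. So $\cA$ has index zero.

\emph{Step 2: the gradient.} We have $\nu\phi=\varepsilon\Delta\phi+\Delta^{-1}dd^c\dot\cB(\phi)-\Delta^{-1}\cA\phi$. Apply Lemma~\ref{lem:Green} and \eqref{eq:bounds} to the middle term. With Step 1, this gives
\begin{equation}\label{eq:step2}
\|\phi\|_*\leq C_1\bigl(\nn{\cA\phi}_\lambda+|\nabla^2\phi|_\infty\bigr),\qquad C_1=C_1(n,\kappa_0).
\end{equation}

\emph{Step 3: compactness.} Suppose that the asserted estimate is false. Then for each $j$ there are $k\geq j$ and a manifold on which, for arbitrarily large $\lambda$ and some $\kappa$, we can find $\phi$ with $\|\phi\|_*=1$ and $\nn{\cA\phi}_\lambda\leq1/j$. By \eqref{eq:step2}, for large $j$ there is a point $x$ with $|\nabla^2\phi|(x)\geq1/(2C_1)$.

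Take the double limit at these points. The functions $\lambda^2(\phi-\phi(x))$ subconverge in $C^2_{\rm loc}$. The limit satisfies the hypotheses of Proposition~\ref{prop:Liouville} and has non-zero Hessian at the origin. This contradiction proves the estimate. Invertibility follows, as the index is zero.
\end{proof}

\section{Existence of solutions}\label{sec:existence}

We fix $\delta>0$ and solve \eqref{eq:scalar} with $\phi\in\cU$ and $|dd^c\phi|\leq\delta$. We call such a solution \emph{admissible}.

\subsection{Strong coupling}

\begin{proposition}\label{prop:strong}
If $k\geq k_2(n,\kappa_0,\delta)$, then \eqref{eq:scalar} has an admissible solution for every $\varepsilon\in[0,\kappa_0\lambda^{-2}]$.
\end{proposition}

\begin{proof}
By \eqref{eq:structure}, the equation is
\[
-\cA\phi=dd^c\cB(0)+dd^c\bigl(Q+\cB-\cB(0)-\dot\cB-\varepsilon Q'\bigr)+(\cE-\varepsilon\cE').
\]
We estimate the three terms on the right in $\nn{\cdot}_\lambda$, for $\phi$ in a small ball $\|\phi\|_*\leq\delta_2$. This ball lies in $\cU$ when $\lambda$ is large.

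The first term equals $P_0(0)-n(n-1)+O(\lambda^{-2})$. By Lemmas~\ref{lem:Green} and~\ref{lem:average}, its norm is at most $C(\ell\eta_k+\ell^{-1})+o(1)$. This is as small as we like if we choose first $\ell$ and then $k$ large.

The second term vanishes to second order at $0$. Its second derivative is bounded in terms of $n$ and $\kappa_0$, by Lemma~\ref{lem:Green} with $\ell=1$ and \eqref{eq:bounds}. For $\varepsilon Q'$ we use here that products and compositions are bounded in the norm $\|\cdot\|_{0,\lambda}+\kappa\|\cdot\|_{2,\lambda}$, uniformly in $\kappa$, by interpolation.

The third term and its derivative are $O(\lambda^{-2})$ in $\|\cdot\|_{0,\lambda}$, and so $O(\lambda^{-1})$ in $\nn{\cdot}_\lambda$.

Choose $\delta_2=\delta_2(n,\kappa_0,\delta)$ small, then $k$ large, and then $\lambda$ large. Proposition~\ref{prop:inverse} and the contraction principle give a solution in the ball.
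\end{proof}

\subsection{Intermediate and weak coupling}

\begin{proposition}\label{prop:middle}
There are $\kappa_0=\kappa_0(n,\delta)$, independent of $k$, and $\mu_0$, independent of $\lambda$, such that \eqref{eq:scalar} has an admissible solution, in the sense of distributions, for every $\varepsilon\in[\kappa_0\lambda^{-2},\mu_0^{-2}]$.
\end{proposition}

\begin{proof}
We use the scale $\mu=\varepsilon^{-1/2}$, so that $\mu_0\leq\mu\leq\kappa_0^{-1/2}\lambda$. The operator $\Gamma=(\nu-\varepsilon\Delta)^{-1}$ is the resolvent of the Laplacian of $X_\mu$ at the fixed value $\nu$. It gains two derivatives in H\"older spaces, and its kernel decays exponentially. The constants depend only on $n$ once $\mu_0$ is large. Thus
\[
\|\Gamma v\|_{0,\mu}\leq C\|v\|_{0,\mu},\qquad\|\Gamma dd^cB\|_{0,\mu}\leq C\mu^2\|B\|_{0,\mu}.
\]
If $v=\Gamma dd^cB$, then $\nu v=dd^c(B+\varepsilon v\,\omega^{[n-1]})$. So Lemma~\ref{lem:Green} gives $\nn{\Gamma dd^cB}_\mu\leq C\mu^2\|B\|_{0,\mu}$.

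By \eqref{eq:structure}, the equation is
\[
\phi=\Delta^{-1}\Gamma\bigl(dd^c(Q-\varepsilon Q'+\cB)+\cE-\varepsilon\cE'\bigr).
\]
Consider the ball $\|\phi\|_{(\mu)}\leq\delta_2$, which lies in $\cU$ for $\delta_2$ small and $\mu_0$ large. The contribution of $Q-\varepsilon Q'$ vanishes at $0$ and has Lipschitz constant at most $C\delta_2$. We have
\[
C^{-1}\|\cdot\|_{0,\lambda}\leq\|\cdot\|_{0,\mu}\leq C(\lambda/\mu)^{1/2}\|\cdot\|_{0,\lambda}.
\]
So by \eqref{eq:bounds}, the contribution of $\cB$ has norm and Lipschitz constant at most $C(\mu/\lambda)^{3/2}\leq C\kappa_0^{-3/4}$. For $\cE$ and $\varepsilon\cE'$ the corresponding bounds are $O(\lambda^{-1})$ and $O(\mu^{-1})$, by Lemma~\ref{lem:Green}. Choosing $\delta_2$, $\kappa_0$ and $\mu_0$ in this order, we obtain a contraction of the ball.
\end{proof}

\begin{proposition}\label{prop:weak}
Suppose that $\omega$ is cscK, and fix $\mu_0$. There is $t_0>0$ such that $\cS(\phi)=t\,\cP(\phi)$ has an admissible solution for every $t\in[-t_0,\mu_0^2]$.
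\end{proposition}

\begin{proof}
By \eqref{eq:structure}, $\cS$ and $\cP$ are smooth maps from a fixed small ball in $C^{3,1/2}/\RR$ to the distributions of H\"older order $-1/2$ with integral zero. By \eqref{eq:bounds}, $dd^c\cB$ and its derivative have norm $O(\lambda^{-3/2})$ in order $-3/2$ and $O(\lambda^{1/2})$ in order $1/2$. By interpolation they are $O(\lambda^{-1/2})$ in order $-1/2$. So $\cP$ converges in $C^1$ to $\cP_\infty=-\nu\Delta\phi+dd^cQ$ as $\lambda\to\infty$.

The derivative of $\cS$ at $0$ is $-\mathcal L$, where $\mathcal L\geq0$ is the Lichnerowicz operator. Its kernel $\mathfrak k$ on functions of integral zero consists of the Killing potentials. For $h\in\mathfrak k$, let $h_\phi=h+\operatorname{Re}(h_{\bar a}\phi_a)$. This is the real part of a potential, with respect to $\omega_\phi$, of the holomorphic vector field defined by $h$. The Futaki invariant of $[\omega]$ vanishes (see~\cite{LS}), so $\int h_\phi\,\cS(\phi)=0$.

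Let $\operatorname{pr}$ be the $L^2$ projection onto $\mathfrak k^\perp$, and consider the system
\[
\operatorname{pr}\bigl(\cS(\phi)-t\cP(\phi)\bigr)=0,\qquad\int h_\phi\,\cP(\phi)=0\quad(h\in\mathfrak k).
\]
With $\cP_\infty$ in place of $\cP$, it has the solution $\phi=0$ for all $t$. The linearization there has index zero. An element $\phi$ of its kernel satisfies $\Delta\phi\perp\mathfrak k$, and hence $\mathcal L\phi=t\nu\Delta\phi$. For $t>0$ this forces $\phi$ to be constant. For $t=0$ it gives $\phi\in\mathfrak k$ up to a constant, and then $\int\phi\Delta\phi=0$, with the same conclusion.

So the linearization is invertible for $t\in[-t_0,\mu_0^2]$, for some $t_0>0$. By the implicit function theorem, the system has solutions that tend to zero as $\lambda\to\infty$, uniformly in $t$. For such a solution, $\cS-t\cP$ lies in $\mathfrak k$ and is orthogonal to every $h_\phi$. Since $\phi$ is small, it vanishes.
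\end{proof}

\subsection{The existence theorem}

\begin{theorem}\label{thm:main}
For every $n\geq2$ and $\delta>0$ there is an integer $r(n,\delta)$ with the following property. Let $X$ be a projective manifold of dimension $n$, and $\omega$ a K\"ahler form whose class lies in the real span of the N\'eron--Severi group. Let $E$ be a holomorphic vector bundle that is polystable with respect to $[\omega]$, and let $\alpha_*>0$. Then there is a stable bundle $W$ of rank $r(n,\delta)$, with trivial determinant, such that the following hold.
\begin{enumerate}
\item For every $\alpha\in[\alpha_*,\infty]$, the coupled equations \eqref{eq:KYM} on $E\otimes W$ have a smooth solution $(\omega_\alpha,H_\alpha)$ with $[\omega_\alpha]=[\omega]$ and $|\omega_\alpha-\omega|_\omega\leq\delta$.
\item If $\omega$ has constant scalar curvature, the same holds for every $\alpha\in[-\alpha',\infty]$, for some $\alpha'>0$.
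\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\delta$ is small in terms of $n$. Choose $\kappa_0$ by Proposition~\ref{prop:middle} and then $k$ by Proposition~\ref{prop:strong}. Both depend only on $n$ and $\delta$, and so does $r(n,\delta)=r^N$. Take $\lambda$ so large that the preceding results apply and $a_0\alpha_*\kappa_0\lambda^2\geq1$. Let $W$ be given by Lemma~\ref{lem:tensor}.

If $\alpha\in[\alpha_*,\infty]$, then $\varepsilon\leq\kappa_0\lambda^{-2}$ in \eqref{eq:scalar}, and Proposition~\ref{prop:strong} gives a solution. In case (2), Propositions~\ref{prop:middle} and~\ref{prop:weak}, with $t=\alpha a_0\lambda^4$, cover the remaining values.

It remains to prove smoothness. The potential and the Hermitian metric are of class $C^{2,1/2}$. Suppose that $\alpha$ is finite, and put $v=\log(\omega_\phi^n/\omega^n)$. The equation says that the distribution $dd^c(v\,\omega_\phi^{n-1})$ is of class $C^{0,1/2}$. Choose $v'\in C^{2,1/2}$ with $dd^cv'\wedge\omega_\phi^{n-1}$ equal to it. Then $v-v'$ is orthogonal to the range of the Laplacian of $\omega_\phi$, and so is constant. Thus $v\in C^{2,1/2}$, and hence $\phi\in C^{4,1/2}$. Iterating with the HYM equation gives smoothness.

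For $\alpha=\infty$, \eqref{eq:KYM} is a second-order system for $(\phi,H)$. Eliminating $\xi$ from the symbol of its linearization \eqref{eq:lin} leaves $2\sum_{a>1}|R_{1\bar a}|^2$, computed on $E\otimes W$. This is positive by \eqref{eq:elliptic} and Lemma~\ref{lem:IFT}, since the radius $\delta_2$ in Proposition~\ref{prop:strong} is small. So the system is elliptic at the solution, and solutions of class $C^{2,1/2}$ of a smooth elliptic system of order two are smooth.
\end{proof}

\section{Examples and necessity of the hypotheses}\label{sec:examples}

We end with the simplest case of Theorem~\ref{thm:main} and two limits to its extension.

\begin{example}
Take $E=\mathcal O_X$ and $\alpha=\infty$. Then every polarised manifold of dimension $n\geq2$ has a K\"ahler metric in the class of the polarisation, and an irreducible HYM connection of rank $r(n,1)$, whose curvature has constant non-zero norm. The same holomorphic bundle admits solutions for all $\alpha\geq\alpha_*$. This applies to manifolds with non-zero Futaki invariant or non-reductive automorphism group.
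\end{example}

\begin{remark}
On a K-unstable polarised manifold, no bundle admits solutions for arbitrarily small $\alpha>0$. Indeed, by~\cite[Theorem~1.2]{PY} a solution makes the $\alpha$-K-energy bounded below. When $H$ is held fixed, this functional differs from the Mabuchi K-energy by $O(\alpha)(J+1)$, where $J$ is Aubin's functional. Letting $\alpha\to0$, the slope formulae of~\cite{BHJ} give K-semistability. So $[\alpha_*,\infty]$ cannot in general be replaced by $(0,\infty]$.
\end{remark}

\begin{proposition}
There is a compact K\"ahler fourfold on which \eqref{eq:KYM} has no solution, for any K\"ahler class, any holomorphic vector bundle and any $\alpha\in[0,\infty)$.
\end{proposition}

\begin{proof}
Let $T$ be a very general complex torus of dimension three. It has no non-zero rational Hodge classes in degrees $2$ and $4$. Let $G$ be a non-split extension of $\mathcal O_T$ by $\mathcal O_T$, and put $X=\PP(G)$. Then $X$ has no non-zero rational Hodge classes in degree $4$, and those of degree $2$ are multiples of $c_1(\mathcal O(1))$. Every HYM bundle on $X$ therefore has zero discriminant, and so is projectively flat. Hence a solution of \eqref{eq:KYM} yields a solution on the line bundle $\mathcal O(1)$, with some coupling constant $\alpha\geq0$.

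The holomorphic vector fields on $X$ that vanish somewhere form the line $H^0(\End_0G)$. It is spanned by a field $v$ induced by a nilpotent endomorphism, and $v$ lifts to $\mathcal O(1)$. As $v$ has a zero, $\overline{v^a}=\phi_a$ for a complex function $\phi$ with $\phi_{ab}=0$ (see~\cite{LS}). As $v$ lifts, $v\lrcorner R$ is $\dbar$-exact, which means that $Y=0$ for this $\phi$.

The variation of the scalar curvature is $-\phi_{ab\bar a\bar b}+\phi_cS_{\bar c}$. By \eqref{eq:Y}, the linearization of $S-\alpha e$ at the solution is therefore
\[
\phi\longmapsto-\phi_{ab\bar a\bar b}+2\alpha\nabla_{\bar b}(R_{b\bar a}Y_a).
\]
This is a real operator and it annihilates $\phi$. So it annihilates the real and imaginary parts of $\phi$. By \eqref{eq:energy}, its quadratic form on a real function $\psi$ is $-\int(|\psi_{ab}|^2+2\alpha|Y|^2)$. Hence both parts are Killing potentials, and one of them is not constant. But every non-zero multiple of $v$ generates an unbounded unipotent group on the fibres, which cannot act by isometries.
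\end{proof}

We do not know whether Theorem~\ref{thm:main} holds for every transcendental K\"ahler class on a projective manifold, nor what the least possible rank of $W$ is.

\end{document}
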